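\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Example}[Lemma]{Example}

\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Tr}{\operatorname{Tr}}

\title{Continued fractions with small partial quotients over finite fields of characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The conjectures of Zaremba and McMullen on continued fractions with bounded partial quotients have natural analogues for polynomials over a finite field $\F_q$. In this paper we study them for even $q$. We settle the sharp form of Zaremba's conjecture for irreducible denominators: every irreducible polynomial over $\F_q$, of any degree, is the denominator of a continued fraction whose partial quotients are all linear. For an arbitrary denominator we bound the partial quotients in terms of the number of distinct prime factors alone. We then show that every real quadratic function field over $\F_q$ contains exponentially many periodic continued fractions with partial quotients of bounded degree. The bound is logarithmic in the genus, and it equals 1 as soon as two primes of degree 1 do not split.
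\end{abstract}

\maketitle

\section{Introduction}

In the early 1970s Zaremba conjectured that every positive integer is the denominator of a reduced fraction whose partial quotients are bounded by an absolute constant. Bourgain and Kontorovich \cite{BK14} proved this for almost all denominators, and a proof for prime denominators has recently been announced by Shkredov \cite{Shk26}.

For polynomials over a finite field $\F_q$ one measures partial quotients by their degrees. Given a non-constant $f\in\F_q[x]$, let $Z(f)$ be the least integer $D$ such that, for some $g$ coprime to $f$ with $\deg g<\deg f$, all partial quotients of $g/f$ have degree at most $D$. The polynomial version of Zaremba's conjecture says that $Z(f)$ is bounded. Its sharp form predicts that $Z(f)=1$ if $q\neq 2$ and $Z(f)\le 2$ if $q=2$; see \cite{MS87}, \cite{Nie87}, \cite{Bla98}, and \cite{Mal17} for an overview. Fractions with linear partial quotients are also studied in connection with orthogonal polynomials and with sequences having a perfect linear complexity profile.

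Blackburn \cite{Bla98} showed that $Z(f)=1$ when $q$ is large compared with $\deg f$. Friesen \cite{Fri07} obtained the range $\deg f\le q/2$, and the range $\deg f\le q$ for irreducible $f$. Over $\F_2$ there is a result without any restriction on the degree: Mesirov and Sweet \cite{MS87} proved that $Z(f)=1$ for all irreducible $f$. They relied on the description by Baum and Sweet \cite{BS77} of all Laurent series over $\F_2$ with linear partial quotients. Lauder \cite{Lau99} extended this approach to some other sets of partial quotients.

Our first main result removes the restriction on the degree for every finite field of characteristic two.
\medskip

\noindent
{\bf Theorem \ref{thm:zaremba}.}
{\em Let $q$ be even and let $f\in\F_q[x]$ have exactly $r\ge1$ distinct monic irreducible factors.
\begin{enumerate}
\item[{(a)}] If $f$ has no root in $\F_q$ and $2^r\le q$, then $Z(f)=1$.
\item[{(b)}] If $r2^r<q$, then $Z(f)=1$.
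\item[{(c)}] If $D$ is a positive integer with $q^D>2^rD$, then $Z(f)\le 4D-2$. In particular, we always have $Z(f)\le 8r+2$.
\end{enumerate}
}
\medskip

The case $r=1$ gives a complete answer for irreducible denominators.
\medskip

\noindent
{\bf Corollary \ref{cor:irreducible}.}
{\em Let $q$ be even and let $f\in\F_q[x]$ be monic and irreducible. Then $Z(f)=1$, and $f$ is the characteristic polynomial of a symmetric tridiagonal matrix over $\F_q$ whose entries next to the diagonal are all non-zero. If $q\ge4$, then $Z(f^n)=1$ for all $n\ge1$.}
\medskip

In the last section we turn to periodic continued fractions. Wilson \cite{Wil80} and McMullen \cite{McM09} showed that every real quadratic number field contains infinitely many periodic continued fractions with a common bound on their partial quotients. McMullen asked whether the bound can be chosen independently of the field. His arithmetic chaos conjecture, see \cite{BK18}, predicts moreover that the number of these continued fractions grows exponentially with the period. Mercat \cite{Mer13} reduced the question of a uniform bound to Zaremba's conjecture, and Malagoli \cite{Mal17} studied the corresponding problem for polynomials.

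We prove exponential growth for every real quadratic function field $L$ of characteristic two. Let $N_L(D,\ell)$ be the number of equivalence classes of periodic continued fractions in $L$ with quasi-period at most $\ell$ and with partial quotients of degree at most $D$ (see Definition \ref{def:periodic}).
\medskip

\noindent
{\bf Theorem \ref{thm:chaos}.}
{\em Let $q$ be even and let $L$ be a real quadratic extension of $\F_q(x)$. Let $Y_1,Y_2\in\F_q[x]$ be distinct primes which do not split in $L$, and set $D=\deg Y_1+\deg Y_2-1$. Then
$$\liminf_{\ell\to\infty}\frac{\log_q N_L(D,\ell)}{\ell}\ \ge\ \frac12 .$$
}
\medskip

If $L$ has genus $\gamma$, then the conclusion holds for $D=2\lceil 2\log_q(2\gamma+2)\rceil-1$, see Corollary \ref{cor:genus}.

We do not prove either conjecture in full. Our bound for $Z(f)$ grows with the number of prime factors of $f$, our bound for $D$ grows with the degrees of the first two non-split primes, and we obtain nothing in odd characteristic.

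Both theorems come from Riccati equations
$$(A\alpha)'+B^2\alpha^2+C^2=0$$
with polynomial coefficients. If such an equation has no rational solution, then its solutions are badly approximable. This use of a differential equation goes back to Kolchin \cite{Kol59} and Osgood \cite{Osg75}, and the series of Baum and Sweet satisfy one equation of this shape. In characteristic two the left hand side is an additive function of $\alpha$ plus a constant, so solvability is decided by residues. This allows us to choose an equation that suits a given denominator or a given quadratic field.

\section{Continued fractions of Laurent series} \label{sec:cf}

Throughout the paper $q$ is a power of 2, and we write
$$R=\F_q[x],\qquad K=\F_q(x),\qquad K_\infty=\F_q((x^{-1})).$$
A {\em prime} is a monic irreducible element of $R$. The degree of a non-zero element of $K_\infty$ is the largest exponent of $x$ occurring in it, and $\deg 0=-\infty$.

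We recall the standard facts on continued fractions which we need; see for instance \cite{Sch00}. Every $\alpha\in K_\infty$ has a unique expansion $\alpha=[a_0,a_1,a_2,\ldots]$ with $a_i\in R$ and $\deg a_i\ge1$ for $i\ge1$. It is finite if and only if $\alpha\in K$. The convergents $P_i/Q_i=[a_0,\ldots,a_i]$ are reduced fractions, where $Q_{-1}=0$, $Q_0=1$ and $Q_i=a_iQ_{i-1}+Q_{i-2}$. Whenever $a_{i+1}$ exists we have
\begin{equation} \label{eq:approx}
\deg Q_{i+1}=\deg Q_i+\deg a_{i+1},\qquad
\deg\Bigl(\alpha-\frac{P_i}{Q_i}\Bigr)=-2\deg Q_i-\deg a_{i+1}.
\end{equation}
{\em Legendre's criterion} states that every fraction $P/Q$ with $\deg(\alpha-P/Q)<-2\deg Q$ is equal to a convergent of $\alpha$.

For $\alpha\notin K$ we set $\theta_i=Q_i\alpha-P_i$ and denote the complete quotients by $\alpha_i=[a_i,a_{i+1},\ldots]$. For $i\ge 1$ they satisfy
\begin{equation} \label{eq:theta}
\alpha_{i+1}=-\theta_{i-1}/\theta_i,\qquad R\theta_{i-1}+R\theta_i=R+R\alpha .
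\end{equation}

\begin{Definition}
For $\alpha=[a_0,\ldots,a_n]\in K$ let $m(\alpha)$ be the maximum of $\deg a_1,\ldots,\deg a_n$, with $m(\alpha)=0$ if $n=0$. For non-zero $f\in R$ we set
$$Z(f)=\min\{m(g/f)\,:\,g\in R,\ \gcd(g,f)=1\}.$$
\end{Definition}

\begin{Lemma} \label{lem:divisor}
For non-zero $f,h\in R$ we have $Z(fh)\le Z(f)+\deg h$.
\end{Lemma}

\begin{proof}
Choose $g$ coprime to $f$ with $m(g/f)=Z(f)$. After adding a multiple of $f$ to $g$ we can assume that $g$ is coprime to $fh$. Let $P/Q$ be a convergent of $g/(fh)$ which is followed by a partial quotient of degree $d>\deg h$. By \eqref{eq:approx},
$$\deg\Bigl(\frac gf-\frac{hP}{Q}\Bigr)=-2\deg Q-(d-\deg h).$$
So $hP/Q$ is a convergent of $g/f$. It is not the last one, and its reduced denominator has degree at most $\deg Q$. By \eqref{eq:approx} it is followed by a partial quotient of degree at least $d-\deg h$. Hence $d\le Z(f)+\deg h$.
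\end{proof}

A {\em real quadratic extension} of $K$ is a field $L$ with $K\subset L\subset K_\infty$ and $[L:K]=2$. It is separable over $K$, since $x$ is not a square in $K_\infty$. Its field of constants is $\F_q$, and the infinite place of $K$ splits in $L$. We write $\theta\mapsto\overline{\theta}$ for the non-trivial automorphism of $L/K$ and $\cO_L$ for the integral closure of $R$ in $L$.

\begin{Definition} \label{def:periodic}
Let $L$ be a real quadratic extension of $K$.
\begin{enumerate}
\item[{(i)}] Two elements $\alpha,\beta\in L\setminus K$ are {\em equivalent} if $R+R\beta=\lambda(R+R\alpha)$ for some $\lambda\in L^\ast$.
\item[{(ii)}] An integer $l\ge1$ is a {\em quasi-period} of $\alpha\in L\setminus K$ if $\alpha_l=u\alpha$ for some $u\in\F_q^\ast$.
\item[{(iii)}] We denote by $N_L(D,\ell)$ the number of equivalence classes containing an element which has a quasi-period $l\le\ell$ and whose partial quotients all have degree at most $D$.
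\end{enumerate}
\end{Definition}

By \eqref{eq:theta}, every complete quotient of $\alpha$ is equivalent to $\alpha$. Thus inequivalent elements have different periods, even up to cyclic shifts. If $\alpha_l=u\alpha$, then $\alpha_{l+i}=u^{(-1)^i}\alpha_i$ for all $i$. So an element with quasi-period $l$ is purely periodic, with period dividing $2(q-1)l$.

The next lemma is a well-known link between units and periods. We include the short proof.

\begin{Lemma} \label{lem:period}
Let $\alpha\in L\setminus K$ and $M=R+R\alpha$. Suppose that $\varepsilon\in L$ satisfies $\varepsilon M=M$ and $\deg\varepsilon>0$. Then for all large $i$ the complete quotient $\alpha_i$ has a quasi-period $l\le\deg\varepsilon$.
\end{Lemma}

\begin{proof}
Let $\theta=Q\alpha-P$ with coprime $P,Q\in R$, and assume that $\deg\theta<\min\{0,\deg(\alpha-\overline\alpha)\}$. Then $Q\ne0$. From $\theta-\overline\theta=Q(\alpha-\overline\alpha)$ we get $\deg\overline\theta=\deg Q+\deg(\alpha-\overline\alpha)$. By \eqref{eq:approx} and Legendre's criterion, $\theta$ lies in $\F_q^\ast\theta_i$ for some $i$ if and only if $\deg\theta+\deg Q<0$, that is, if and only if
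$$\deg(\theta\overline\theta)<\deg(\alpha-\overline\alpha).$$
Multiplication by $\varepsilon$ is an automorphism of the $R$-module $M$, with determinant $\varepsilon\overline\varepsilon\in\F_q^\ast$. Hence multiplication by $\varepsilon^{\pm1}$ preserves both the coprimality of the coordinates and the last inequality. The degrees of the $\theta_i$ are strictly decreasing. It follows that there is an $l$ with $1\le l\le\deg\varepsilon$ such that $\varepsilon^{-1}\theta_i\in\F_q^\ast\theta_{i+l}$ for all large $i$. Now the claim follows from \eqref{eq:theta}.
\end{proof}

\section{The Cartier operator and Riccati equations} \label{sec:cartier}

Let $L$ be either $K_\infty$ or a finite separable extension of $K$. Every $h\in L$ can be written uniquely as $h=u^2+xv^2$ with $u,v\in L$, and then $h'=v^2$.

\begin{Definition}
For $h=u^2+xv^2$ we set $\kappa(h)=v$ and $\Lambda(h)=h+\kappa(h)$.
\end{Definition}

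The map $h\,dx\mapsto\kappa(h)\,dx$ is the Cartier operator. The maps $\kappa$ and $\Lambda$ are additive and compatible with inclusions between the fields above. It is immediate from the definition that
\begin{equation} \label{eq:kappa}
\kappa(y^2h)=y\,\kappa(h),\qquad \kappa(R)\subseteq R,\qquad
\deg\kappa(h)\le\tfrac12(\deg h-1),
\end{equation}
where the inequality refers to $h\in K_\infty$.

For $A,B,C\in R$ we consider the map
$$\varphi_{A,B,C}:K_\infty\to K_\infty,\qquad \xi\mapsto\kappa(A\xi)+B\xi+C .$$
Its square is $(A\xi)'+B^2\xi^2+C^2$, so its zeros are the solutions of the Riccati equation from the introduction. For $B=1$ and $A\ne0$ we get from \eqref{eq:kappa} that
\begin{equation} \label{eq:philambda}
\varphi_{A,1,C}(\xi)=A\bigl(\Lambda(\xi/A)+C/A\bigr).
\end{equation}

\begin{Definition}
A triple $(A,B,C)\in R^3$ with $A\neq0$ is {\em anisotropic} if $\varphi_{A,B,C}$ has no zero in $K$.
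\end{Definition}

The following estimate is our only source of bounds on partial quotients. Note that $\alpha$ need only be an approximate zero.

\begin{Proposition} \label{prop:bound}
Let $(A,B,C)$ be anisotropic and $\varphi=\varphi_{A,B,C}$. Let $\alpha\in K_\infty$, and let $P/Q$ be a convergent of $\alpha$ which is followed by a partial quotient of degree $d$. If
$$\deg B\le\deg Q\qquad\text{and}\qquad\deg\varphi(\alpha)<-\deg Q,$$
then $d\le\deg A-1$.
\end{Proposition}

\begin{proof}
Set $s=\deg Q$. By \eqref{eq:kappa} we have
\begin{equation} \label{eq:integral}
Q\,\varphi(P/Q)=\kappa(APQ)+BP+CQ\in R .
\end{equation}
This polynomial is non-zero since the triple is anisotropic. Hence $\deg\varphi(P/Q)\ge-s$.

The difference $\delta=\alpha-P/Q$ has degree $-2s-d$, and by additivity
$$\varphi(P/Q)=\varphi(\alpha)+B\delta+\kappa(A\delta).$$
By assumption the first two summands have degree less than $-s$. Therefore
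$$-s\le\deg\kappa(A\delta)\le\tfrac12(\deg A-2s-d-1),$$
which is the claim.
\end{proof}

By \eqref{eq:philambda}, the triple $(A,1,C)$ is anisotropic if and only if $C/A\notin\Lambda(K)$. So our next task is to describe the image of $\Lambda$. For the rest of this section $L$ is a finite separable extension of $K$. We use the basic theory of residues and of $S$-units in function fields, see \cite{Ros02}, \cite{Ser88}.

\begin{Definition}
Let $w$ be a place of $L$ with residue field $k_w$. For $h\in L$ we set
$$\inv_w(h)=\Tr_{k_w/\F_2}\bigl(\Res_w(h\,dx)\bigr)\in\F_2 .$$
\end{Definition}

\begin{Lemma} \label{lem:inv}
The additive maps $\inv_w$ have the following properties.
\begin{enumerate}
\item[{(i)}] For every $h\in L$ we have $\sum_w\inv_w(h)=0$.
\item[{(ii)}] For every $h\in L$ and every $w$ we have $\inv_w(\Lambda(h))=0$.
\item[{(iii)}] If $h\in K$ and $w$ lies over the place $v$ of $K$, then $\inv_w(h)=[L_w:K_v]\inv_v(h)$.
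\item[{(iv)}] Let $Y$ be a prime and let $f\in R$ be coprime to $Y$. Then there is a $c\in R$ with $\deg c<\deg Y$ and $\inv_Y(c/(Yf))=1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Part (i) is the residue theorem. In terms of a local parameter $t$ at $w$, the Cartier operator is given by
\begin{equation} \label{eq:local}
\sum_ic_it^i\,\frac{dt}{t}\ \longmapsto\ \sum_i\sqrt{c_{2i}}\;t^i\,\frac{dt}{t}.
\end{equation}
Since $c_0$ and $\sqrt{c_0}$ have the same trace over $\F_2$, this proves (ii). Part (iii) follows from the trace formula $\Tr_{k_w/k_v}\Res_w(\omega)=\Res_v(\Tr_{L_w/K_v}\omega)$ for differentials $\omega$. For (iv), the residue in question is the class of $c/(Y'f)$ in $R/YR$. It takes every value as $c$ varies, and the trace is surjective.
\end{proof}

The converse of (ii) is a form of the Hasse principle for quaternion algebras, compare \cite[Section 9.2]{GS06}. We need it with control of the poles, so we give a proof.

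\begin{Proposition} \label{prop:hasse}
\begin{enumerate}
\item[{(a)}] If $h\in L$ satisfies $\inv_w(h)=0$ for all places $w$ of $L$, then $h\in\Lambda(L)$.
\item[{(b)}] Let $F\in R$ be non-zero. If $h\in F^{-1}R$ satisfies $\inv_P(h)=0$ for all primes $P$ dividing $F$, then $h\in\Lambda(F^{-1}R)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $S$ be a finite non-empty set of places of $L$ such that the ring $\cO_S$ of functions regular outside $S$ is a principal ideal domain. Fix integers $n_w\ge1$ for $w\in S$. Let $V$ be the set of all $h\in L$ such that $h\,dx$ is regular outside $S$ and has a pole of order at most $n_w$ at each $w\in S$. This is a finite group, and $\Lambda(V)\subseteq V$ by \eqref{eq:local}. We claim that $\Lambda(V)$ is equal to
$$V_0=\{h\in V\,:\,\inv_w(h)=0\text{ for all }w\in S\}.$$
By Lemma \ref{lem:inv}\,(ii) we have $\Lambda(V)\subseteq V_0$, so it suffices to compare indices.

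Let $k_L$ be the field of constants of $L$. By the Riemann--Roch theorem, any elements $r_w\in k_w$ ($w\in S$) with $\sum_w\Tr_{k_w/k_L}(r_w)=0$ are the residues of a differential which has at most simple poles, all lying in $S$. Hence every vector in $\F_2^S$ with coordinate sum zero is the vector of invariants of an element of $V$. So $V_0$ has index at least $2^{|S|-1}$ in $V$.

The index of $\Lambda(V)$ in $V$ is the order of the kernel of $\Lambda$ on $V$. Let $h\neq0$ be in this kernel. Then $h'=h^2$, so $h=u'/u$ with $u=1/h$. The residue of $du/u$ at a place is the valuation of $u$ modulo 2. Thus $u$ has even valuation at all places outside $S$. As $\cO_S$ is a principal ideal domain, $u$ is the product of a square and a unit of $\cO_S$. The group $\cO_S^\ast$ is the product of $k_L^\ast$, which has odd order, and a free abelian group of rank $|S|-1$. Since $u'/u$ depends only on $u$ modulo squares, the kernel has at most $2^{|S|-1}$ elements. This proves the claim.

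For (a), choose $S$ and the $n_w$ so large that $h\in V$ and $\cO_S$ is a principal ideal domain. This is possible because the class number of $L$ is finite.

For (b), take $L=K$ and let $S$ consist of $\infty$ and the primes dividing $F$. Let $n_P$ be the multiplicity of $P$ in $F$ and let $n_\infty$ be large. Then $h\in V\subseteq F^{-1}R$. Moreover $\inv_\infty(h)=0$ by Lemma \ref{lem:inv}\,(i), so $h\in V_0$.
\end{proof}

\section{Zaremba's conjecture for denominators with few prime factors} \label{sec:zaremba}

An anisotropic triple has no rational zero, but it can have a very good approximate zero with a prescribed denominator. The next result says when this happens.

\begin{Proposition} \label{prop:criterion}
Let $f,A,\rho\in R$ be non-zero with $\deg\rho<\deg A$, and set $h=\rho/(Af)$. Suppose that $\inv_P(h)=0$ for all primes $P$ not dividing $A$, and that $\inv_Y(h)=1$ for some prime $Y$. Then there is a $g\in R$ such that $\gcd(g,f)$ divides $\rho$ and
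$$m(g/f)\le\deg A-1 .$$
\end{Proposition}

\begin{proof}
By Lemma \ref{lem:inv}\,(iv) we can add up suitable partial fractions to obtain a $C\in R$ with $\inv_P(C/A)=\inv_P(h)$ for all primes $P$. In particular $\inv_Y(C/A)=1$. So $(A,1,C)$ is anisotropic by Lemma \ref{lem:inv}\,(ii) and \eqref{eq:philambda}.

We apply Proposition \ref{prop:hasse}\,(b) to $h+C/A$, with $F=Af$. It yields a $g\in R$ with $\Lambda(g/(Af))=h+C/A$. For $\varphi=\varphi_{A,1,C}$ this means that $\varphi(g/f)=\rho/f$, or equivalently,
\begin{equation} \label{eq:linear}
\kappa(Agf)+g+Cf=\rho .
\end{equation}
By \eqref{eq:kappa}, every common divisor of $g$ and $f$ divides the left hand side, and hence it divides $\rho$.

Suppose that some convergent $P/Q$ of $g/f$ is followed by a partial quotient of degree $d\ge\deg A$. By \eqref{eq:approx} we have $\deg Q+d\le\deg f$, and therefore
$$\deg\varphi(g/f)=\deg\rho-\deg f<\deg A-d-\deg Q\le-\deg Q .$$
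Now Proposition \ref{prop:bound} gives $d\le\deg A-1$, a contradiction.
\end{proof}

Each prime factor of $f$ imposes one condition with values in $\F_2$. We meet all of them at once by a pigeonhole argument.

\begin{Theorem} \label{thm:zaremba}
Let $q$ be even and let $f\in\F_q[x]$ have exactly $r\ge1$ distinct monic irreducible factors.
\begin{enumerate}
\item[{(a)}] If $f$ has no root in $\F_q$ and $2^r\le q$, then $Z(f)=1$.
\item[{(b)}] If $r2^r<q$, then $Z(f)=1$.
\item[{(c)}] If $D$ is a positive integer with $q^D>2^rD$, then $Z(f)\le 4D-2$. In particular, we always have $Z(f)\le 8r+2$.
\end{enumerate}
\end{Theorem}

\begin{proof}
For a prime $Y$ not dividing $f$ and for $c\in R$ with $\deg c<\deg Y$ we consider the vector
$$\iota_Y(c)=\Bigl(\inv_P\Bigl(\frac{c}{Yf}\Bigr)\Bigr)_{P\mid f}\in\F_2^r ,$$
indexed by the primes dividing $f$. The function $c/(Yf)$ has degree at most $-2$, so its invariant at $\infty$ vanishes. By Lemma \ref{lem:inv}\,(i), the coordinates of $\iota_Y(c)$ add up to $\inv_Y(c/(Yf))$. By Lemma \ref{lem:inv}\,(iv), the image of $\iota_Y$ therefore contains one of the $2^{r-1}$ vectors with coordinate sum 1.

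Suppose that more than $2^{r-1}$ primes of degree at most $D$ do not divide $f$. Then there are two of them, $Y_1\ne Y_2$, and polynomials $c_1,c_2$ such that $\iota_{Y_1}(c_1)=\iota_{Y_2}(c_2)$ and this vector has coordinate sum 1. Set
$$A=Y_1Y_2,\qquad\rho=c_1Y_2+c_2Y_1,\qquad h=\frac{\rho}{Af}=\frac{c_1}{Y_1f}+\frac{c_2}{Y_2f}.$$
The invariant of $h$ is 1 at $Y_1$ and $Y_2$, and it is 0 at all other primes. In particular $\rho\ne0$. Since $\deg\rho<\deg A\le 2D$, Proposition \ref{prop:criterion} gives a $g\in R$ with
\begin{equation} \label{eq:outcome}
\gcd(g,f)\mid\rho\qquad\text{and}\qquad m(g/f)\le2D-1 .
\end{equation}
We now treat the three parts.
\smallskip

(a) None of the $q>2^{r-1}$ linear primes divides $f$, so we can take $D=1$. Then $\deg\rho\le1$. As $f$ has no linear factor, $g$ is coprime to $f$, and hence $Z(f)=1$.
\smallskip

(b) At least $q-r>2^{r-1}$ linear primes do not divide $f$, so again we can take $D=1$. The map $\iota_{Y_1}:\F_q\to\F_2^r$ is additive. Hence its fibre through $c_1$ has at least $q/2^r>r$ elements, and any of them can be used in place of $c_1$. For each root $z\in\F_q$ of $f$ we have $Y_2(z)\ne0$, so only one value of $c_1$ gives $\rho(z)=0$. There are at most $r$ such roots. Thus we can choose $c_1$ so that $\rho$ is coprime to $f$, and \eqref{eq:outcome} gives $Z(f)=1$.
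\smallskip

(c) The polynomial $x^{q^D}-x$ is a product of distinct primes of degree at most $D$. So there are at least $q^D/D>2^r$ such primes, and more than $2^r-r\ge2^{r-1}$ of them do not divide $f$. Let $e=\gcd(g,f)$. By \eqref{eq:outcome}, both $\deg e$ and $Z(f/e)$ are at most $2D-1$. Lemma \ref{lem:divisor} then yields $Z(f)\le4D-2$. Finally, $D=2r+1$ satisfies $q^D>2^rD$ for every $q\ge2$.
\end{proof}

\begin{Corollary} \label{cor:irreducible}
Let $q$ be even and let $f\in\F_q[x]$ be monic and irreducible. Then $Z(f)=1$, and $f$ is the characteristic polynomial of a symmetric tridiagonal matrix over $\F_q$ whose entries next to the diagonal are all non-zero. If $q\ge4$, then $Z(f^n)=1$ for all $n\ge1$.
\end{Corollary}

\begin{proof}
The equality $Z(f)=1$ is clear for linear $f$, and otherwise it is Theorem \ref{thm:zaremba}\,(a) with $r=1$. The statement on powers is Theorem \ref{thm:zaremba}\,(b) with $r=1$.

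Write $g/f=[a_0,a_1,\ldots,a_s]$ with $g$ coprime to $f$ and $a_i=u_i(x-b_i)$ for $i\ge1$. The monic polynomials $f_i=Q_i/(u_1\cdots u_i)$ satisfy $f_s=f$ and, for $i\ge2$,
$$f_i=(x-b_i)f_{i-1}+(u_{i-1}u_i)^{-1}f_{i-2}.$$
In characteristic two, this is the recursion for the characteristic polynomials of the leading blocks of the symmetric tridiagonal matrix with diagonal entries $b_i$ and adjacent entries $(u_{i-1}u_i)^{-1/2}$. These square roots exist in $\F_q$.
\end{proof}

\begin{Remark}
For irreducible $f$ of degree at least 2, any two distinct linear primes can serve as $Y_1$ and $Y_2$. The numerator is then found from \eqref{eq:linear}, which is a system of linear equations over $\F_2$. For $q=2$ the only choice is $A=x(x+1)$ and $\rho=1$, and we recover the theorem of Mesirov and Sweet \cite{MS87}.
\end{Remark}

\begin{Example}
Let $\F_4=\{0,1,\zeta,\zeta^2\}$ and consider the irreducible polynomial $f=x^3+\zeta$. Take $A=x(x+1)$ and $\rho=1$. The residues of $dx/(Af)$ at $0$ and $1$ are $\zeta^2$ and $\zeta$, and both have trace 1. Equation \eqref{eq:linear} holds for $C=\zeta^2$ and $g=\zeta x^2+\zeta^2x$, and indeed
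$$\frac{\zeta x^2+\zeta^2x}{x^3+\zeta}=[\,0,\ \zeta^2x+1,\ \zeta^2x+\zeta^2,\ \zeta^2x+\zeta\,].$$
\end{Example}

\section{Periodic continued fractions in real quadratic function fields} \label{sec:chaos}

We now look for exact zeros of anisotropic triples in a given quadratic field. The following lemma produces many such zeros from a single one, without changing the coefficient $A$ which controls the partial quotients.

\begin{Lemma} \label{lem:translates}
Let $(A,1,C)$ be anisotropic and let $\alpha\in K_\infty$ be a zero of $\varphi=\varphi_{A,1,C}$. Let $F\in R$ be non-zero and coprime to $A$. Then there are at least $q^{\deg F}$ residue classes $e$ modulo $F^2$ such that all but finitely many partial quotients of $(\alpha+e)/F^2$ have degree at most $\deg A-1$.
\end{Lemma}

\begin{proof}
For $e\in R$ and $\xi\in K_\infty$ we get from \eqref{eq:kappa} that
\begin{equation} \label{eq:shift}
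\varphi(e+F^2\xi)=\varphi(e)+F\kappa(A\xi)+F^2\xi .
\end{equation}
In particular, $\psi(e)=\kappa(Ae)+e$ induces an additive map $R/F^2R\to R/FR$.

We show that this map is surjective. By the Chinese remainder theorem we can assume that $F$ is a power of a prime $P$ not dividing $A$. Let $j\ge0$ and $b\in R$. As $AP'$ is invertible modulo $P$, there is a $z\in R$ with $AP'z\equiv b^2 \pmod P$. Then $\kappa(APz)^2=(APz)'\equiv b^2\pmod P$, and so
$$\psi(P^{2j+1}z)=P^j\kappa(APz)+P^{2j+1}z\equiv P^jb\pmod{P^{j+1}}.$$
Surjectivity follows by successive approximation.

Since $\varphi=\psi+C$, there are exactly $q^{\deg F}$ classes $e$ modulo $F^2$ for which $F$ divides $\varphi(e)$. For such an $e$, equation \eqref{eq:shift} becomes
$$\varphi(e+F^2\xi)=F\cdot\varphi_{A,F,\varphi(e)/F}(\xi).$$
Hence the triple $(A,F,\varphi(e)/F)$ is anisotropic and has the zero $(\alpha+e)/F^2$. Proposition \ref{prop:bound} applies to all convergents of this zero whose denominators have degree at least $\deg F$.
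\end{proof}

For a general $F$ the resulting periods are long. They are short when a small power of a unit is congruent to an element of $R$ modulo $F^2$, and in characteristic two there are explicit large $F$ with this property.

\begin{Theorem} \label{thm:chaos}
Let $q$ be even and let $L$ be a real quadratic extension of $\F_q(x)$. Let $Y_1,Y_2\in\F_q[x]$ be distinct primes which do not split in $L$, and set $D=\deg Y_1+\deg Y_2-1$. Then
$$\liminf_{\ell\to\infty}\frac{\log_q N_L(D,\ell)}{\ell}\ \ge\ \frac12 .$$
\end{Theorem}

\begin{proof}
{\em Step 1: A zero in $L$.}
Set $A=Y_1Y_2$. By Lemma \ref{lem:inv}\,(iv) there is a $C\in R$ such that $C/A$ has invariant 1 at $Y_1$ and at $Y_2$. So $(A,1,C)$ is anisotropic. The invariants of $C/A$ at all other primes vanish, and by Lemma \ref{lem:inv}\,(i) so does the invariant at $\infty$.

The local degree of $L$ at $Y_1$ and at $Y_2$ is 2. By Lemma \ref{lem:inv}\,(iii), all invariants of $C/A$ as an element of $L$ are therefore zero. Proposition \ref{prop:hasse}\,(a) gives an $\alpha\in L$ with $\Lambda(\alpha/A)=C/A$. Thus $\varphi_{A,1,C}(\alpha)=0$, and $\alpha\notin K$ since the triple is anisotropic. We fix this $\alpha$ and set $M=R+R\alpha$.
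\medskip

\noindent
{\em Step 2: The choice of $F$.}
The group $\cO_L^\ast$ has rank 1. The ring $\{\lambda\in L:\lambda M\subseteq M\}$ is an order in $L$, so its units have finite index in $\cO_L^\ast$. Hence there is an $\varepsilon\in\cO_L^\ast$ with $\varepsilon M=M$ and $t:=\deg\varepsilon>0$. Every element of $\F_q^\ast$ is a square, so after scaling we can assume that $\overline\varepsilon=\varepsilon^{-1}$.

Let $j_0$ be the order of $\varepsilon$ in the finite group $(\cO_L/A\cO_L)^\ast$. For a positive multiple $j$ of $j_0$ we set
$$n=2j+1,\qquad F=\sum_{i=-j}^{j}\varepsilon^i .$$
The element $F$ is integral over $R$ and fixed by conjugation, so it lies in $R$. Its degree is $jt$. Modulo $A\cO_L$ the terms $\varepsilon^{i}$ and $\varepsilon^{i-j}$ cancel for $0\le i<j$, which leaves $F\equiv\varepsilon^j\equiv1$. Hence $F$ is coprime to $A$.

The elements $U_i=(\varepsilon^i+\varepsilon^{-i})/(\varepsilon+\varepsilon^{-1})$ lie in $R$ and satisfy $\varepsilon^{\pm i}=U_i\varepsilon^{\pm1}+U_{i-1}$ for $i\ge1$. Moreover $F^2=\sum_{i=-j}^j\varepsilon^{2i}=U_n$. Therefore
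$$\varepsilon^{\pm n}=F^2\varepsilon^{\pm1}+U_{n-1}.$$
This shows that $\varepsilon^nM'=M'$ for every $R$-module $M'$ with $F^2M\subseteq M'\subseteq M$.
\medskip

\noindent
{\em Step 3: Periodic continued fractions.}
Let $E$ be a set of representatives for $q^{jt}$ residue classes as in Lemma \ref{lem:translates}. For $e\in E$ we set
$$\beta_e=\frac{\alpha+e}{F^2},\qquad M_e=RF^2+R(\alpha+e)=F^2(R+R\beta_e).$$
The modules $M_e$ are pairwise distinct and lie between $F^2M$ and $M$. By Step 2 and Lemma \ref{lem:period}, every sufficiently late complete quotient of $\beta_e$ has a quasi-period at most $nt$. By Lemma \ref{lem:translates}, its partial quotients all have degree at most $\deg A-1=D$. So the equivalence class of $\beta_e$ is counted by $N_L(D,nt)$.
\medskip

\noindent
{\em Step 4: Counting equivalence classes.}
Fix $e\in E$, and let $e'\in E$ be such that $\beta_{e'}$ is equivalent to $\beta_e$. Then $M_{e'}=\lambda M_e$ for some $\lambda\in L^\ast$. Both $\lambda F^2$ and $\lambda^{-1}F^2$ map $M$ into itself, so they lie in $\cO_L$. Thus $\lambda F^2\cO_L$ is an ideal dividing $F^4\cO_L$. By the usual bound for the number of divisors of an ideal, there are $q^{o(j)}$ such ideals as $j\to\infty$.

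The ideal determines $\lambda$ up to a unit, and $\lambda M_e$ does not change when $\lambda$ is multiplied by $\varepsilon^n$. The subgroup generated by $\varepsilon^n$ has index $O(n)$ in $\cO_L^\ast$. So there are $q^{o(j)}$ possibilities for $e'$, uniformly in $e$. We conclude that
$$N_L\bigl(D,(2j+1)t\bigr)\ge q^{jt-o(j)} .$$
For large $\ell$ we take the largest multiple $j$ of $j_0$ with $(2j+1)t\le\ell$. Then $jt=\ell/2-O(1)$, and the theorem follows.
\end{proof}

Every real quadratic extension has non-split primes of small degree. So the theorem applies to all of them, with an explicit bound.

\begin{Corollary} \label{cor:genus}
Let $q$ be even and let $L$ be a real quadratic extension of $\F_q(x)$ of genus $\gamma$. Set $d=\lceil2\log_q(2\gamma+2)\rceil$. Then
$$\liminf_{\ell\to\infty}\frac{\log_q N_L(2d-1,\ell)}{\ell}\ \ge\ \frac12 .$$
In particular, if $q\ge(2\gamma+2)^2$, then $L$ contains exponentially many inequivalent periodic continued fractions whose partial quotients are all linear.
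\end{Corollary}

\begin{proof}
By Theorem \ref{thm:chaos} it suffices to find two non-split primes of degree at most $d$. Suppose that there is at most one. Then all but at most $d$ points of $\mathbb{P}^1(\F_{q^d})$ have two $\F_{q^d}$-rational preimages on the smooth projective curve with function field $L$. The Hasse--Weil bound gives
$$2(q^d+1-d)\le q^d+1+2\gamma q^{d/2}.$$
Since $q^{d/2}\ge2\gamma+2$, we obtain $2q^{d/2}\le q^d-2\gamma q^{d/2}\le2d-1$. This is impossible for $q\ge2$ and $d\ge1$.
\end{proof}

\end{document}
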